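# A ball rolling on quadrics and cones. The complete list of integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisov, Mamaev and Kilin found a quadratic integral for a dynamically symmetric ball whose center moves on a quadric. We determine whether a further integral exists, for every quadric and every moment of inertia. On an ellipsoid, hyperboloid or paraboloid without rotational symmetry, every integral polynomial in the velocities, even a local one, is a polynomial in the energy and their integral. Consequently the nonholonomic Jacobi problem has no further analytic or meromorphic integral and no smooth Hamiltonian form, even after a change of time. On the elliptic cone a further integral does exist, contrary to what was expected. In fact the problem is integrable on a cone of arbitrary cross-section.

**Contents.** 1. Introduction. 2. The equations of rolling. 3. A ball on a cone. 4. Motion near a principal section of a quadric. 5. The integrals on a nondegenerate quadric.

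## 1. Introduction

The rolling of a dynamically symmetric ball on a fixed surface is described by a five-dimensional system. Integrability by the Euler–Jacobi theorem requires an invariant measure and three integrals. Routh [1] found three integrals for surfaces of revolution. Borisov, Mamaev and Kilin [2] found a measure and a second integral when the center moves on any quadric. They gave numerical evidence against a third integral on the triaxial ellipsoid. They left its existence open for the elliptic cone, expecting a negative answer. Whether the system on the ellipsoid has a Hamiltonian form was asked in [3].

Here we show that the third integral exists on every cone (Theorem 1). We then find all polynomial integrals on the nondegenerate quadrics that are not surfaces of revolution (Theorem 2), and deduce that there is no smooth Hamiltonian form (Theorem 3). No parameter is assumed small or generic.

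## 2. The equations of rolling

Let the ball have mass $m$, radius $R$ and central moment of inertia $\mu$. Its center $x$ moves with velocity $v$ on a surface $\Sigma$. Let $\gamma$ be the unit normal, directed from the contact point to the center. With reaction $N$ and an external force $f$ applied at the center,
$$m\dot v=N+f,\qquad \mu\dot\omega=-R\gamma\times N,\qquad v=R\,\omega\times\gamma .$$
Put
$$\nu=\sqrt{\frac{\mu}{\mu+mR^2}}\in(0,1),\qquad \kappa=1-\nu^2,\qquad s=\nu R(\omega,\gamma).$$
Then $R\omega=\gamma\times v+s\gamma/\nu$. Eliminating $N$ and separating the tangential and normal components gives
$$\dot x=v,\qquad \dot v=-(v,\dot\gamma)\gamma+\nu s\,\gamma\times\dot\gamma-\nabla_\Sigma U,\qquad \dot s=-\nu\,(v,\gamma\times\dot\gamma). \tag{2.1}$$
Here $U$ is the potential of $f$ divided by $m+\mu/R^2$. The energy is $H=\frac12(v^2+s^2)+U$. Unless stated otherwise, $U=0$.

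We call an integral *polynomial* if it is a polynomial in $(v,s)$ whose coefficients are $C^\infty$ functions on an open part of $\Sigma$. A point with $v=0$, $s=0$ is a *state of rest*.

**A nondegenerate quadric.** Let $\Sigma$ be one of the surfaces
$$(x,Ax)=1\quad(abc\neq0),\qquad\qquad (x,Ax)=2x_1\quad(a=0,\ bc\ne0),$$
where $A=\operatorname{diag}(a,b,c)$. It is not a surface of revolution exactly when $a,b,c$ are distinct. In that case we call it *asymmetric*.

Write $\gamma=y/|y|$, where $y=Ax$ or $y=Ax-e_1$ respectively. In the time $d\tau=dt/|y|$, equations (2.1) become
$$\gamma'=Av-(\gamma,Av)\gamma,\qquad v'=-(v,Av)\gamma+\nu s\,\gamma\times Av,\qquad s'=-\nu(v,\gamma\times Av), \tag{2.2}$$
on the manifold $(\gamma,\gamma)=1$, $(\gamma,v)=0$. The linear map $v\mapsto\gamma'$ of the plane $\gamma^\perp$ has determinant
$$\Delta=bc\,\gamma_1^2+ac\,\gamma_2^2+ab\,\gamma_3^2 .$$
On $\Sigma$ this is a nonzero constant times $|y|^{-2}$, so $\gamma$ serves as a local coordinate.

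By (2.2), both $(v,Av)$ and $\Delta$ have logarithmic derivative $-2(\gamma,Av)$. Hence
$$F=\frac{(v,Av)}{\Delta} \tag{2.3}$$
is an integral. Up to a constant factor it is the integral of [2].

Replacing $A$ by $-A$ only reverses time in (2.2). Renumbering the axes at most changes the sign of $s$. We use both operations freely.

**Historical comments.** Equations (2.1) appear, in any dimension, in the work of Cox, Feres and Zhao [4]. Feres and Hu [5] prove that they preserve a volume for every $\Sigma$. Further cases with a measure and one additional integral were given by Mamaev [6]. An additional integral for a heavy ball on a paraboloid was found in [7]. Quadratures for a heavy ball on quadrics of revolution are studied in [8]. I know of no earlier proof that a third integral is absent on an asymmetric quadric, or present on a non-circular cone.

## 3. A ball on a cone

**An arbitrary cross-section.** Let $\Sigma$ be the cone $x=r\,e(\theta)$, $r>0$. Here $e(\theta)$ is a smooth closed curve on the unit sphere, parametrized by arc length. With $\gamma=e\times e_\theta$ and $k(\theta)$ the geodesic curvature of the curve,
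$$e_{\theta\theta}=-e+k\gamma,\qquad \gamma_\theta=-k\,e_\theta,\qquad \gamma\times\dot\gamma=k\dot\theta\,e .$$
We allow a Newtonian center at the vertex, $U=-\varepsilon/r$, with $\varepsilon\in\mathbb R$. For $v=v_1e+v_2e_\theta$, equations (2.1) read
$$\dot r=v_1,\quad \dot\theta=\frac{v_2}{r},\quad \dot v_1=\dot\theta\,(v_2+\nu ks)-\frac{\varepsilon}{r^2},\quad \dot v_2=-\dot\theta\,v_1,\quad \dot s=-\nu k\dot\theta\,v_1. \tag{3.1}$$
They preserve $L=rv_2$ and the measure $r\,dr\,d\theta\,dv_1\,dv_2\,ds$. Since $\dot\theta=L/r^2$, the vector $Z=(Lv_1,\ Lv_2-\varepsilon,\ Ls)$ satisfies
$$\dot Z=\dot\theta\,\Omega(\theta)Z,\qquad \Omega=\begin{pmatrix}0&1&\nu k\\-1&0&0\\-\nu k&0&0\end{pmatrix}. \tag{3.2}$$

**Theorem 1.** *For every cone, every $\nu$ and every $\varepsilon$, the equation $dZ/d\theta=\Omega Z$ has a solution $Z_*(\theta)$ of unit length with the same period as $e(\theta)$. The functions*
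$$H,\qquad L,\qquad E=(Z_*(\theta),Z)$$
*are single-valued integrals of (3.1), independent almost everywhere. Thus the system is integrable in the Euler–Jacobi sense. For $\varepsilon=0$, the function $E/L=(Z_*,(v_1,v_2,s))$ is an integral linear in the velocities.*

*Proof.* The matrix $\Omega$ is skew-symmetric, so the monodromy over one period is a rotation of $\mathbb R^3$. Take $Z_*(0)$ to be a unit vector on its axis. Then $Z_*$ is periodic, and $\dot E=0$ by (3.2).

For $L\neq0$ the functions $\theta,L,Z$ are coordinates, because $r=L^2/(Z_2+\varepsilon)$. Moreover $|Z|^2=2L^2H+\varepsilon^2$. Hence the three integrals are independent wherever $L\ne0$ and $Z\times Z_*\neq0$.

For $\varepsilon=0$ the vector $(v_1,v_2,s)$ itself satisfies (3.2), which gives the last statement. ∎

**The elliptic cone.** Let $\Sigma$ be the cone $(x,Ax)=0$. The vector $Ae$ is normal to $\Sigma$, so in the frame $e,e_\theta,\gamma$ we find
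$$\det A=-|Ae|^2(e_\theta,Ae_\theta),\qquad (v,Av)=v_2^2\,(e_\theta,Ae_\theta).$$
The quadratic integral of [2] is proportional to $|Ax|^2(v,Av)=-L^2\det A$. Therefore $E/L$ is the further integral asked for in [2], and it is real-analytic. Like Routh's integrals on a general surface of revolution, it is defined by a linear differential equation.

**A cylinder.** This case is integrated in [2]. For $\gamma=(\cos\varphi,\sin\varphi,0)$, equations (2.1) preserve the transverse speed and $(v_3+is)e^{i\nu\varphi}$. Locally this gives three linear integrals.

## 4. Motion near a principal section of a quadric

From now on $\Sigma$ is asymmetric, the axes are numbered so that $c\ne0$, and (2.2) is considered over $\mathbb C$.

**The variational equations.** Put
$$\gamma_0=(\cos\varphi,\sin\varphi,0),\qquad e_\varphi=(-\sin\varphi,\cos\varphi,0),\qquad d(\varphi)=a\sin^2\varphi+b\cos^2\varphi .$$
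System (2.2) has the solution $\gamma=\gamma_0$, $v=e_\varphi$, $s=0$, $\varphi'=d$. Its phase curve is
$$\mathcal C=\{\varphi\in\mathbb C/2\pi\mathbb Z:\ d(\varphi)\neq0\},$$
and $\Delta=cd\neq0$ on it.

Near $\mathcal C$, on the level $2H=1$, we use the coordinates $\varphi$, $g=\gamma_3$, $q=v_3$, $s$. To first order,
$$\gamma=\gamma_0+ge_3,\qquad v=e_\varphi+qe_3,\qquad Av=-\tfrac12d_\varphi\gamma_0+d\,e_\varphi+cq\,e_3 .$$
Substitution in (2.2) gives the normal variational equations
$$g_\varphi=q+p,\qquad q_\varphi=-g+\nu s,\qquad s_\varphi=\nu p,\qquad\text{where } p=\Big(\frac cd-1\Big)q+\frac{d_\varphi}{2d}\,g. \tag{4.1}$$

On the same level, up to terms of order four,
$$(v,Av)=d(1-q^2-s^2)+d_\varphi qg+cq^2,\qquad \Delta=cd(1-g^2)+abg^2 .$$
So the expansion of the integral $cF-2H$ begins with the quadratic form
$$Q=\Big(\frac cd-1\Big)q^2+\frac{d_\varphi}{d}\,qg+\Big(1-\frac{ab}{cd}\Big)g^2-s^2, \tag{4.2}$$
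which is therefore an integral of (4.1). Using $d_\varphi^2=4(b-d)(d-a)$, we obtain
$$\Big(\frac cd-1\Big)(Q+s^2)=p^2+\frac{\delta}{d}\,g^2,\qquad \delta=\frac{(c-a)(c-b)}{c}. \tag{4.3}$$
The $(q,g)$-block of $Q$ has determinant $\delta/d\neq0$, so $Q$ is nondegenerate.

**The monodromy group.** Take $\xi=d(\varphi)$ as the independent variable, and set
$$q=\tfrac12d_\varphi\,\eta,\qquad P=s-\nu g,\qquad \rho=(b-\xi)(\xi-a).$$
Then (4.1) becomes
$$2\xi\,g_\xi=g+c\eta,\qquad 2\rho\,\eta_\xi=-\kappa g+\nu P-\rho_\xi\,\eta,\qquad 2P_\xi=-\nu\eta. \tag{4.4}$$
Let $\Gamma$ be the monodromy group of (4.4). The form $Q$ is rational in $\xi,g,\eta,P$, so $\Gamma\subset O(Q)$. The map $\varphi\mapsto\xi$ has degree four, so the monodromy group $\Gamma_0$ of (4.1) on $\mathcal C$ has finite index in $\Gamma$.

The local monodromies are as follows.

* If $ab\ne0$, the residues at $\xi=0,a,b$ have rank one and traces $\frac12,-\frac12,-\frac12$. The three local monodromies are reflections.
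* If $a=0$, the monodromy at $b$ is again a reflection. The residue at $0$ has eigenvalues $0,\pm\sigma/2$, where $\sigma^2=1-\kappa c/b$. The monodromy $T_0$ there has eigenvalues $1,e^{\pm i\pi\sigma}$.
* At infinity put $\tilde\eta=\xi\eta$. Up to $O(1/\xi)$, the operator $\xi\,d/d\xi$ sends $(g,\tilde\eta,P)$ to $\frac12(g,\ \kappa g-\nu P,\ -\nu\tilde\eta)$. So the monodromy $T$ at infinity has eigenvalues $-1,e^{\pm i\pi\nu}$.

Call $\Gamma$ *large* if its Zariski closure contains $SO(Q)$. We use the following standard facts.

The standard representation of $SO(3,\mathbb C)$ is its adjoint representation. Hence an infinite irreducible subgroup of $O(Q)$ is large: the Lie algebra of its closure is a nonzero invariant subspace. A reducible subgroup preserves a line, since it preserves orthogonal complements. If $\Gamma$ is finite and irreducible, its image in $SO(Q)$ under $M\mapsto(\det M)M$ is $A_4$, $S_4$ or $A_5$, whose elements have order at most 5.

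**Ellipsoids and hyperboloids.** Choose the sign of $A$ and the numbering so that $a<c<b$ and $c>0$. Then $\delta<0$.

**Lemma 1.** *The group $\Gamma$ contains an element with a real eigenvalue less than $-1$, and $\Gamma$ is large.*

*Proof.* Put $\xi_*=\max(a,0)$. As $\varphi$ increases from $0$ to some $\varphi_*\le\pi/2$, the function $d$ decreases from $b$ to $\xi_*$. Let $S_b,S_*\in\Gamma$ be the reflections at the two ends of the interval $(\xi_*,b)$, with base point inside it. We first find the solutions $Y_b,Y_*$ that they reverse.

The solution $Y_b$ has $(g,q,s)=(0,1,0)$ at $\varphi=0$. Indeed, for this solution $(g,\eta,P)$ is odd in $\varphi$. Thus $Q(Y_b)=c/b-1<0$.

If $a>0$, then in the same way $Y_*$ has $(g,q,s)=(0,-1,0)$ at $\varphi_*=\pi/2$, and $Q(Y_*)=c/a-1>0$.

If $a<0$, then $Y_*$ is the real solution $(g,\eta,P)=\sqrt\xi\,\big((1,0,0)+O(\xi)\big)$. Letting $\xi\to0$ in (4.2) gives $Q(Y_*)=-ab/c>0$.

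In both cases, along $Y_*$ the functions $g$, $s$ and $q\cos\varphi$ tend to zero as $\varphi\to\varphi_*$. Also $g>0$ and $p<0$ just to the left of $\varphi_*$.

We claim that $g>0$ and $p<0$ along $Y_*$ on all of $[0,\varphi_*)$. Suppose not, and let $\varphi_1$ be the largest zero of $gp$ in this interval. Put $u=q\cos\varphi+g\sin\varphi$. By (4.1),
$$s_\varphi=\nu p,\qquad (u-\nu s\sin\varphi)_\varphi=\kappa\,p\sin\varphi .$$
Integrating from $\varphi_1$ to $\varphi_*$ gives $s(\varphi_1)>0$, and then $u(\varphi_1)>0$. There are two possibilities at $\varphi_1$.

1. Suppose $g=0$. Then $Q>0$ and (4.2) give $d<c$ and $q\neq0$. Since $p\le0$, we have $q<0$. Hence $g_\varphi=cq/d<0$, which contradicts $g>0$ to the right of $\varphi_1$.
2. Suppose $g>0$ and $p=0$. Then (4.3) gives $d>c$. The definition of $p$ yields the identity
$$d\,p\cos\varphi=(c-d)\,u-(c-a)\,g\sin\varphi .$$
Its left side is zero and its right side is negative, again a contradiction.

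This proves the claim. Evaluating the polar form of $Q$ at $\varphi=0$, we get $Q(Y_b,Y_*)=p(0)\neq0$. On the plane spanned by $Y_b$ and $Y_*$, the product $S_bS_*$ has determinant 1 and trace
$$\frac{4\,Q(Y_b,Y_*)^2}{Q(Y_b)\,Q(Y_*)}-2<-2 .$$
So it has an eigenvalue less than $-1$, and $\Gamma$ is infinite.

Suppose that $\Gamma$ preserves a line $\Lambda$. Each of the three generating reflections acts on $\Lambda$ as $\pm1$. Their product $T^{-1}$ does not have the eigenvalue 1, so an odd number of them reverse $\Lambda$. They cannot all do so, since $T$ is not a reflection.

Thus exactly one reverses $\Lambda$, and it is trivial on the complementary plane $\Lambda^\perp$. On that plane the other two generate a dihedral group whose basic rotation has eigenvalues $e^{\pm i\pi\nu}$. Then all eigenvalues of all elements of $\Gamma$ have modulus one, which is false. So $\Gamma$ is irreducible, and hence large. ∎

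**Remark.** For an ellipsoid, $S_bS_*$ or its inverse is the monodromy over half of the real period. So rolling without spin along the ellipse through the umbilics is exponentially unstable, for all triaxial ellipsoids and all $\nu$.

**Paraboloids.** Now $a=0$. Exchanging $b$ and $c$ exchanges the two principal parabolas.

**Lemma 2.** *For at least one of the two principal parabolas, $\Gamma$ is large.*

*Proof.* Let $S$ be the reflection at $b$. The product of $S$, $T_0$ and $T$, in a suitable order, is the identity.

If $\Gamma$ preserves a line $\Lambda$, then $S$ is trivial on $\Lambda$ or on $\Lambda^\perp$. In either case $T_0^{-1}$ and $T$ have a common eigenvalue, so
$$\sigma\in(2\mathbb Z+1)\cup(2\mathbb Z\pm\nu). \tag{4.5}$$
If $\Gamma$ is finite and irreducible, then $-T$ and $T_0$ have order at most 5. Hence
$$\nu\in\{\tfrac15,\tfrac13,\tfrac12,\tfrac35\},\qquad \sigma/2\ \text{ is a fraction with denominator at most }5. \tag{4.6}$$

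Suppose that neither group is large. Let $\sigma_1$ belong to the parabola with $|c/b|\le1$, and $\sigma_2$ to the other. Then
$$\sigma_2^2=1-\frac{\kappa^2}{1-\sigma_1^2}. \tag{4.7}$$
If $0<c/b<1$, then $\nu<\sigma_1<1$. If $-1\le c/b<0$, then $1<\sigma_1\le\sqrt{2-\nu^2}<2-\nu$. So (4.5) fails for $\sigma_1$, and (4.6) holds. It follows that
$$\kappa\in\{\tfrac{24}{25},\tfrac89,\tfrac34,\tfrac{16}{25}\},\qquad \sigma_1\in\{\tfrac25,\tfrac12,\tfrac23,\tfrac45,\tfrac65,\tfrac43\}.$$
Since $\nu$ is rational, either of (4.5) and (4.6) forces $\sigma_2$ to be rational. We check that this is impossible.

* For $\sigma_1=\frac25,\frac23,\frac65,\frac43$ we have $1-\sigma_1^2=\frac{21}{25},\frac59,-\frac{11}{25},-\frac79$. The denominator of (4.7) then contains the prime $7,5,11,7$, respectively, to an odd power.
* For $\sigma_1=\frac45$ we have $\kappa^2>\frac9{25}$, so $\sigma_2^2<0$.
* For $\sigma_1=\frac12$ we have $\nu<\frac12$, so $\kappa^2\ge\frac{64}{81}>\frac34$, and again $\sigma_2^2<0$.

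This contradiction proves the lemma. ∎

## 5. The integrals on a nondegenerate quadric

A monodromy argument usually excludes only integrals that are single-valued in the complex domain. That is not enough here. Routh's integrals on a paraboloid of revolution contain the branching factors $\gamma_3^{\pm\nu}$ (see [2]), and we must exclude integrals of that kind too.

To do this we continue local integrals over the complex surface
$$\mathcal X=\{\gamma\in\mathbb C^3:\ (\gamma,\gamma)=1,\ \Delta(\gamma)\neq0\}.$$
This surface is connected, being the complement of a curve in a smooth irreducible quadric. For $U=0$, differentiation along the flow raises the degree in $(v,s)$ by exactly one. So the homogeneous parts of a polynomial integral are themselves integrals.

**Continuation of local integrals.**

**Lemma 3.** *The coefficients of a local polynomial integral are analytic and can be continued along every path in $\mathcal X$.*

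*Proof.* Let $z_1,z_2$ be local analytic coordinates on $\mathcal X$. Since $\Delta\ne0$, we may take $w_i=z_i'$ and $s$ as velocity variables. Their derivatives are quadratic forms in $(w_1,w_2,s)$ with holomorphic coefficients.

Let $G$ be a homogeneous integral of degree $n$. Write the coefficient of $s^{n-l}$ in $G$ as $\sum_{j=0}^l h_j(z)\,w_1^{l-j}w_2^j$, and put $h_{-1}=h_{l+1}=0$. The equation $G'=0$ expresses each sum
$$\partial_1h_j+\partial_2h_{j-1},\qquad 0\le j\le l+1,$$
as a linear combination of the undifferentiated coefficients of $G$.

Consider $\partial_1^\alpha\partial_2^\beta h_j$ with $\alpha+\beta=n+1$. Either $\alpha>j$ or $\beta>l-j$. Modulo derivatives of order at most $n$, the relations above reduce it to a derivative of $h_{-1}$ in the first case and of $h_{l+1}$ in the second. These vanish. So the vector $J$ of all derivatives of order at most $n$ satisfies a linear system
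$$\partial_iJ=C_i(z)J$$
with holomorphic matrices $C_i$.

Integrate this system along rays from a point where $G$ is given. This extends $G$ holomorphically to any convex coordinate neighborhood of that point. The equation $G'=0$ persists by the identity theorem. Covering a path by such neighborhoods proves the lemma. ∎

**Lemma 4.** *The group $\pi_1(\mathcal X)$ is abelian.*

*Proof.* The map $\gamma\mapsto[\gamma]$ is an unramified double covering of the complement in $\mathbb{CP}^2$ of the curve $(\gamma,\gamma)\,\Delta(\gamma)=0$.

If $abc\ne0$, this curve consists of two smooth conics. At a point of tangency their gradients would be proportional. As $bc,ac,ab$ are distinct, $\gamma$ would then lie on a coordinate axis, which is incompatible with $(\gamma,\gamma)=0$. If $a=0$, the curve consists of a smooth conic and the transversal line $\gamma_1=0$.

In both cases the only singularities are nodes. By the Fulton–Deligne theorem [9], the complement of a plane projective curve with only nodes has abelian fundamental group. The group $\pi_1(\mathcal X)$ is a subgroup of it. ∎

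**The algebra of integrals.**

**Theorem 2.** *Let $\Sigma$ be an asymmetric ellipsoid, hyperboloid or paraboloid, and let $0<\nu<1$. Every polynomial integral defined over a connected open part of $\Sigma$ is a polynomial in $H$ and $F$ with constant coefficients.*

*Proof.* By Lemmas 1 and 2 we may choose the principal section so that $\Gamma$ is large. Then the closure of $\Gamma_0$ also contains $SO(Q)$. Since $SO(Q)$ equals its own commutator subgroup, $[\Gamma_0,\Gamma_0]$ is Zariski dense in $SO(Q)$.

Let $G\ne0$ be a homogeneous integral of degree $n$. By Lemma 3, continue it to a point $\gamma_0(\varphi)$ of $\mathcal X$, and then along $\mathcal C$. By Lemma 4, it returns to itself along every commutator of loops in $\mathcal C$.

By homogeneity, $G$ does not vanish identically on the level $2H=1$. Expand it there in powers of $(g,q,s)$. The lowest nonzero term is an integral of (4.1), so it defines a homogeneous polynomial on the space of solutions. This polynomial is invariant under $[\Gamma_0,\Gamma_0]$, and hence under $SO(Q)$. It therefore equals $C\,Q^j$ for some constant $C\neq0$.

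We have $2j\le n$. To see this, fix $\varphi$ and put $g=0$. Then $G$ is a form of degree $n$ in $\sqrt{1-q^2-s^2}$, $q$ and $s$. Such a form is either zero or vanishes to order at most $n$ at $q=s=0$. But $Q^j|_{g=0}$ is nonzero and has degree $2j$.

Let $n$ be even. The integral
$$G-C\,(2H)^{n/2-j}\,(cF-2H)^j$$
is homogeneous of degree $n$ and vanishes to higher order along $\mathcal C$. We can repeat the argument for it. Since the order never exceeds $n$, we reach zero after finitely many steps. Thus $G$ is a polynomial in $H$ and $F$.

Let $n$ be odd. By the even case, $G^2$ is a binary form of odd degree $n$ in $H,F$. So some factor $\alpha H+\beta F$ occurs in it with odd multiplicity. Fix a non-umbilic point of $\Sigma$. There every nonzero combination $\alpha H+\beta F$ has rank at least two as a quadratic form in $(v,s)$, so it is square-free. Non-proportional combinations are coprime, because $H$ is irreducible and not proportional to $F$. Hence $G^2$ is not a square at that point, a contradiction.

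Finally, analytic continuation carries the resulting identity back to the original domain. ∎

**Corollary 1.** *Near a generic point of an irreducible quadric, three independent polynomial integrals exist if and only if the quadric is a surface of revolution, a cone or a cylinder.*

This follows from Theorem 2, Section 3 and Routh's two linear integrals [1, 2].

**Corollary 2.** *On an asymmetric quadric, for every $\nu\in(0,1)$, the following hold.*

1. *Every integral that is real-analytic near some state of rest is functionally dependent on $H$ and $F$.*
2. *Every meromorphic integral of (2.2) on the complex phase space over $\mathcal X$ is functionally dependent on $H$ and $F$.*
3. *For any smooth potential $U$, in particular for gravity in any direction, system (2.1) does not have three independent polynomial integrals, even locally.*

*Proof.* (1) Each term of the Taylor expansion of the integral $G$ in $(v,s)$ is a polynomial integral. So $dG\wedge dH\wedge dF$ has zero Taylor series, and vanishes.

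(2) We use Ziglin's lemma [10]: if there are $k$ independent meromorphic integrals near a phase curve, then the monodromy group of the normal variational equations has $k$ algebraically independent rational invariants. Here the full normal space has dimension four, and the additional direction comes from rescaling the velocities. The group acts on it as $1\oplus\Gamma_0$. Its closure has two-dimensional generic orbits, so $k\le2$.

(3) The highest-degree part of a polynomial integral is an integral of the system with $U=0$. By Theorem 2, the space of integrals of degree at most $n$ therefore has dimension $O(n^2)$. The monomials in three independent integrals would give growth of order $n^3$. ∎

**The Hamiltonian form.**

**Theorem 3.** *Let $\Sigma$ be an asymmetric quadric and $0<\nu<1$. There is no neighborhood of a state of rest in which the vector field $V$ of (2.1) has the form*
$$V=\mathcal N\,\Pi\,dK,$$
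*with a smooth Poisson tensor $\Pi$, a smooth Hamiltonian $K$ and a smooth nonvanishing multiplier $\mathcal N$.*

*Proof.* Let $z_1,z_2$ be coordinates on $\Sigma$, and let $w_1,w_2,w_3$ be linear velocity variables. Expand all objects in Taylor series in $w$, giving $w_i$ weight 1 and $\partial/\partial w_i$ weight $-1$. Then $V$ has weight 1, and $\Pi=\Pi_{-2}+\Pi_{-1}+\cdots$.

The function $K$ is an integral. By Theorem 2, $K=\mathrm{const}+K_2+K_4+\cdots$ with $K_2=\alpha H+\beta F$. The terms of weights 0 and 1 give
$$\Pi_{-2}\,dK_2=0,\qquad V=\mathcal N|_{w=0}\,\Pi_{-1}\,dK_2 .$$
In particular $K_2\neq0$, so it has rank at least two away from the umbilics. The tensor $\Pi_{-2}$ is a skew-symmetric $3\times3$ matrix depending on $z$. At those points its kernel has dimension at least two, so $\Pi_{-2}=0$ there, and everywhere by continuity. The lowest term of the Jacobi identity then shows that $\Pi_{-1}$ is a Poisson tensor.

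In the bracket of $\Pi_{-1}$ we have $\{z_1,z_2\}=0$, the brackets $\{z_i,w_j\}$ depend only on $z$, and the brackets $\{w_j,w_k\}$ are linear in $w$. The matrix $\{z_i,w_j\}$ has rank two, since $\dot z$ takes all values. After a linear change of $w$ depending on $z$, we may assume $\{z_i,w_j\}=\delta_{ij}$.

The Jacobi identity for $z_i,w_j,w_k$ shows that each $\{w_j,w_k\}$ is a multiple of $w_3$. Write $\{w_3,w_j\}=\vartheta_j(z)\,w_3$ for $j=1,2$. The Jacobi identity for $w_1,w_2,w_3$ gives $\partial_2\vartheta_1=\partial_1\vartheta_2$. So locally $\vartheta_j=\partial_j\psi$, and $e^{-\psi}w_3$ is a Casimir function of $\Pi_{-1}$. It is a nonzero linear integral of $V$, which contradicts Theorem 2. ∎

This answers the question of [3] in the negative for brackets and multipliers that are smooth on the phase space. The known Hamiltonian form of Chaplygin's ball [3] is of this kind.

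**Comment I.** Passing to the lowest term along a particular solution is Ziglin's method [10]. It has been applied to the rattleback by Dullin and Tsygvintsev [11]. Lemma 3 is the familiar finite-type argument for Killing tensors, and the Taylor expansion in Corollary 2(1) goes back to Darboux; for both see [12]. The exceptional values of $\nu$ in (4.6) parallel those in the theory of algebraic solutions of the Lamé equation [13]. The new ingredients are Lemmas 1 and 2, which cover all parameters, and the use of Lemma 4 to control branching integrals.

**Comment II.** The results concern integrals and brackets in the stated classes. They do not prove positive topological entropy. Nor do they exclude integrals that are merely smooth, integrals that exist only on a single energy level, or brackets that are singular at the states of rest.

**Table 1.** Inertial rolling of a ball.

| Surface of centers | Integrals besides $H$ | Integrability | Source |
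|---|---|---|---|
| surface of revolution | two linear | integrable | [1, 2] |
| cylinder | three local linear integrals, of which $H$ is a function | integrable | [2] |
| arbitrary cone | two linear: $L$ and $E/L$ | integrable, also with a Newtonian center at the vertex | Theorem 1 |
| asymmetric ellipsoid, hyperboloid, paraboloid | $F$, which with $H$ generates all polynomial integrals | no third analytic or meromorphic integral; no smooth Hamiltonian form | $F$ from [2]; Theorems 2, 3, Corollary 2 |
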